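\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{D_{\mathrm{tr}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\DQC}{\mathsf{DQC1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The Trace Distance Between Product Quantum States:\\
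An Approximation Scheme and $\DQC$-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of approximating
\[
 \D(\rho,\sigma)=\tfrac12\norm{\rho-\sigma}_1,\qquad
 \rho=\bigotimes_{i=1}^n\rho_i,\quad \sigma=\bigotimes_{i=1}^n\sigma_i,
\]
from the $m\times m$ local factors. He, Myrisiotis, Nie, and Wan achieved the factor $4.73$ and asked whether $1+\eps$ is possible. We give a deterministic $(1+\eps)$-approximation whose running time is $2^{\widetilde O(1/\eps)}$ times a fixed polynomial in the input length. We also prove that the problem with inverse-polynomial $\eps$ is equivalent to estimating the normalized trace of a quantum circuit, the complete problem of the one-clean-qubit model $\DQC$. Hence a fully polynomial quantum scheme exists, while a fully polynomial classical scheme exists if and only if that model can be simulated classically to inverse-polynomial additive error.

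The algorithms use a contour integral to approximate $\rho-\sigma$ by a short sum of product operators of total trace norm $O(\D(\rho,\sigma))$, and then treat this sum one spectral scale at a time. The hardness proof encodes a circuit in the jump of the derivative of $\gamma\mapsto\norm{\rho-\gamma\sigma}_1$.
\end{abstract}

\section{Introduction}

The best advantage with which a measurement can tell a state $\rho$ from a state $\sigma$ is their trace distance $\D(\rho,\sigma)=\frac12\norm{\rho-\sigma}_1$. We consider the task of computing it for product states
\[
 \rho=\bigotimes_{i=1}^n\rho_i,\qquad \sigma=\bigotimes_{i=1}^n\sigma_i,
\]
given only the $2n$ local density matrices of size $m\times m$. The operator $\rho-\sigma$ has $m^n$ eigenvalues, and its eigenvectors are in general entangled.

If $\rho_i$ commutes with $\sigma_i$ for all $i$, the task is to compute the total variation distance of two product distributions. This is $\#\mathsf P$-hard to do exactly \cite{BGM23}, but it has a fully polynomial approximation scheme \cite{FGJW23,FLL24}. For general product states, He, Myrisiotis, Nie, and Wan \cite{HMNW26} gave a polynomial-time $4.73$-approximation. They left open whether the factor can be reduced to $1+\eps$, and raised the possibility of a hardness result caused by noncommutativity. We show that both occur, at different levels of precision.

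\subsection{Our Results}

The local entries have rational real and imaginary parts with numerators and denominators of at most $B$ bits. As in \cite{HMNW26}, $n$, $m$, and $B$ all vary with the input. Throughout, $0<\eps\le1/2$.

\begin{theorem}[Approximation scheme]\label{thm:scheme}
A deterministic algorithm computes a rational $\widehat D$ with
\[
 (1-\eps)\D(\rho,\sigma)\le\widehat D\le(1+\eps)\D(\rho,\sigma)
\]
in time $2^{O(\eps^{-1}\log^3(1/\eps))}\poly(n,m,B)$.
\end{theorem}

The degree of the polynomial does not depend on $\eps$. Our second result settles whether the dependence on $1/\eps$ can be made polynomial as well. In \emph{normalized trace estimation}, the input is a $q$-qubit circuit $U$ of two-qubit gates with rational complex entries, and an integer $1/\eta$ in unary. The output is $2^{-q}\Re\Tr U$ to additive error $\eta$. This is the standard complete problem for $\DQC$ \cite{KL98,SJ08}.

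\begin{theorem}[$\DQC$-completeness]\label{thm:complete}
The following problems are equivalent under deterministic polynomial-time Turing reductions, where $1/\eps$ is given in unary:
\begin{enumerate}
\item[(a)] approximating $\D(\rho,\sigma)$ for product states to relative error $\eps$;
\item[(b)] approximating $\D(\rho,\sigma)$ for product states to additive error $\eps$;
\item[(c)] normalized trace estimation.
\end{enumerate}
\end{theorem}

In particular, a quantum computer achieves relative error $\eps$ in time $\poly(n,m,B,1/\eps)$, even when the distance is exponentially small. A classical FPRAS exists exactly if (c) has a randomized polynomial-time algorithm, which is widely conjectured to be false. Under this conjecture, noncommuting inputs are strictly harder than commuting ones. Even a running time of $2^{(1/\eps)^{o(1)}}\poly(n,m,B)$ would solve instances of (c) of size $s$ in time $2^{s^{o(1)}}$. Our hard instances have polynomially large $m$, and we make no hardness claim for fixed $m$.

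\subsection{Technical Overview}

\paragraph{From relative to additive error.}
Let $\delta=\norm{\rho-\sigma}_1$ and $G(z)=\bigotimes_i(\sigma_i+z(\rho_i-\sigma_i))$. For small $\delta$, we show that $\norm{G(z)}_1$ stays bounded on a complex circle of radius $\Theta(1/\delta)$. Cauchy's formula then approximates $G(1)-G(0)$ by a sum of $O(\log(1/\eps))$ product operators of total trace norm $O(\delta)$. It remains to estimate the trace norm of such a sum additively.

\paragraph{One scale at a time.}
The trace norm is an integral over $t>0$ of a smoothed count of the singular values above $t$. At scale $t$, each summand can be restricted to its singular values within a factor $\poly(1/\eps)$ of $t$. After this restriction, the count is approximated by a polynomial of degree $\widetilde O(1/\eps)$. A Fourier expansion turns its monomials into traces of products of complex powers, which factor over the sites. For the reduction to (c), we instead compress the relevant singular vectors into $\log_2(1/t)$ qubits plus a logarithmic overhead, and change between product bases inside the compressed register.

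\paragraph{Hardness.}
Take positive product operators $\Omega,\Lambda$, and let $P$ project onto $\ker(\Lambda-I)$. The derivative of $h\mapsto\norm{\Omega^{1/2}(\Lambda-I+hI)\Omega^{1/2}}_1$ jumps at zero by $2\Tr(P\Omega^{-1}P)^{-1}$. We choose $\Lambda$ so that compression by $P$ averages $\Omega^{-1}$ over a cyclic shift of all sites. Although $\Omega^{-1}$ is a product, its average can approximate an interacting Hamiltonian that encodes a circuit.

\subsection{Related Works}

\paragraph{Product states and product distributions.}
The closest work is \cite{HMNW26}, whose factor $4.73$ is the best previous guarantee that we know. We reuse its zero test and its idea of bounding the global distance from below through local dual witnesses. In the commuting case, the schemes of \cite{FGJW23,FLL24} have been accelerated \cite{ABG26} and extended to mixtures \cite{FFYZ26,Fu26,BCFM26}. Avital, Kontorovich, Vershynin, and Zou \cite{AKVZ26} characterize the total variation distance of products up to constants by a scalar equation. That equation can be read as prescribing the $L_1$ norm of $G(\frac12+\frac{\ii}{2t})$, so Lemma~\ref{lem:circle} is a noncommutative counterpart of one direction of their theorem.

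\paragraph{Other models of trace-distance estimation.}
When the states are given as copies, the optimal sample complexity is polynomial in the global dimension \cite{CGW26}. Lee and Moon \cite{LM26} give a tensor-network method for many-body trace norms. Neither yields a worst-case polynomial-time guarantee in our setting.

\paragraph{One clean qubit.}
Normalized traces of functions of log-local Hamiltonians are known sources of $\DQC$-complete problems \cite{CM18,JLSWZ26}. There the interactions are part of the input, whereas our inputs have none. We use the Feynman--Kitaev clock \cite{KSV02}, with the circuit read from a matrix inverse as in \cite{HHL09}. We also use block encodings \cite{GSLW19,LW18} and Duda's asymmetric numeral systems \cite{Duda09}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:scheme} proves Theorem~\ref{thm:scheme}. Sections~\ref{sec:member} and~\ref{sec:hard} give the two nontrivial reductions of Theorem~\ref{thm:complete}. Section~\ref{sec:conclusion} states what remains open, and the appendix contains three routine proofs.

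\section{Preliminaries}\label{sec:prelim}

\subsection{Notions and Tools from Matrix Analysis}

We write $\norm\cdot$ for the operator norm, $\norm\cdot_p$ for the Schatten $p$-norm, and $\tr$ for the trace divided by the dimension. The singular values of $Z$ are $s_1(Z)\ge s_2(Z)\ge\cdots$. A complex matrix is \emph{rational} if its real and imaginary parts are. We use the following standard facts \cite{Bhatia97,PS70}.
\begin{itemize}
\item Interlacing: $s_{j+k}(Z')\le s_j(Z)$ if $\rank(Z-Z')\le k$.
\item Mirsky's inequality: $\sum_j(s_j(Z)-s_j(Z'))^2\le\norm{Z-Z'}_2^2$.
\item For Hermitian $A,A'$, we have $\norm{|A|-|A'|}_2\le\norm{A-A'}_2$.
\item The Powers--St{\o}rmer inequality: $\norm{\sqrt A-\sqrt{A'}}_2^2\le\norm{A-A'}_1$ for $A,A'\succeq0$.
\end{itemize}
Our smoothed count of singular values is
\[
 \Phi(Z)=\sum_j\frac{s_j(Z)^2}{1+s_j(Z)^2}.
\]

\begin{lemma}\label{lem:phi}
For all matrices $Z,Z'$ of the same size, $\int_0^\infty\Phi(Z/t)\,dt=\frac\pi2\norm Z_1$, and
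\[
 |\Phi(Z)-\Phi(Z')|\le\rank(Z-Z'),\qquad
 \bigl|\sqrt{\Phi(Z)}-\sqrt{\Phi(Z')}\bigr|\le\norm{Z-Z'}_2.
\]
\end{lemma}

\subsection{Sums of Product Operators}

An \emph{$r$-term sum} is an operator $X=\sum_jX_j$ with at most $r$ terms $X_j=\bigotimes_{i=1}^nX_{ji}$, specified by the matrices $X_{ji}\in\C^{m\times m}$. These need not be Hermitian. The \emph{weight} of the sum is $\sum_j\norm{X_j}_1$. The sum is in \emph{standard form} with integer parameter $M$ if its weight is at most one and
\[
 X_{ji}=U_{ji}\diag(p_{ji})V_{ji}^*,\qquad
 p_{ji}(x)=2^{-h_{ji}(x)/M}\ge\frac1M,\qquad \sum_{x=1}^mp_{ji}(x)\le1,
\]
for given rational unitaries $U_{ji},V_{ji}$ and integers $h_{ji}(x)\ge0$.

\begin{lemma}\label{lem:standard}
Given $0<\eta\le1/4$ and a rational $r$-term sum of weight at most $1/2$, one can compute a sum in standard form, with $M=O(rnm/\eta)$, that is within $\eta$ of it in trace norm. The time is polynomial in the input length, $r$, and $1/\eta$.
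\end{lemma}

Both lemmas are proved in Appendix~\ref{app}.

\section{A Deterministic Approximation Scheme}\label{sec:scheme}

\paragraph{Algorithm construction.}
Put $\delta=\norm{\rho-\sigma}_1$. Algorithm~\ref{alg} maintains an upper bound $u\ge\delta$ and estimates $\delta$ to within $\eps u/8$. It halves $u$ until the estimate is comparable to $u$.

\begin{algorithm}[ht]
\caption{Relative approximation of $\D(\rho,\sigma)$}\label{alg}
\begin{algorithmic}[1]
\State \textbf{if} $\rho_i=\sigma_i$ for all $i$ \textbf{then return} $0$
\State $u\gets2$,\quad $r\gets\lceil\log_2(64000/\eps)\rceil$,\quad $\eta\gets10^{-6}\eps$
\Loop
\State Build the $r$-term sum $X$ of Proposition~\ref{prop:short} from $u$
\State\label{line:add} Estimate $\norm{X/(8000u)}_1$ to within $7\eta$, and let $\widehat\delta$ be $8000u$ times the result
\State \textbf{if} $\widehat\delta>u/4$ \textbf{then return} $\widehat\delta/2$ \textbf{else} $u\gets u/2$
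\EndLoop
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis roadmap.}
Section~\ref{sec:cancel} constructs $X$. Sections~\ref{sec:window} and~\ref{sec:additive} implement line~\ref{line:add}. Section~\ref{sec:overall} combines the estimates.

\subsection{Removing the Cancellation}\label{sec:cancel}

Let $\Delta_i=\rho_i-\sigma_i$ and $G(z)=\bigotimes_i(\sigma_i+z\Delta_i)$. Taking partial traces shows that $\norm{\Delta_i}_1\le\delta$.

\begin{lemma}\label{lem:circle}
If $R\ge10$ and $R\delta\le1/200$, then $\norm{G(z)}_1\le\ee$ for every complex $z$ with $|z|=R$.
\end{lemma}

\begin{proof}
Write $\norm{\sigma_i+z\Delta_i}_1=1+e_i$. Here $e_i\ge0$ because the matrix has trace one. Choose a unitary $M_i$ with $\Tr M_i(\sigma_i+z\Delta_i)=1+e_i$, and put
\[
 a_i=\Tr M_i\sigma_i,\qquad b_i=\Tr M_i\Delta_i,\qquad
 w_i=\Re(zb_i)=e_i+1-\Re a_i.
\]
Since $|a_i|\le1$, we have $e_i\le w_i\le R\delta\le1$, and
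\begin{equation}\label{eq:ab}
 |1-a_i|^2\le2(1-\Re a_i)\le2w_i,\qquad |zb_i|^2=w_i^2+(\Im a_i)^2\le3w_i.
\end{equation}
As $\norm{G(z)}_1=\prod_i(1+e_i)$, it suffices to prove $\sum_iw_i<1$. Suppose otherwise, and choose $n'$ with $1\le\sum_{i\le n'}w_i\le2$.

Consider the contractions $N_i=\frac9{10}I+\frac1{10}M_i$. They satisfy
\[
 \Tr N_i\sigma_i=\alpha_i:=1-\frac{1-a_i}{10},\qquad
 \Tr N_i\rho_i=\alpha_i(1+y_i),\quad\text{where } y_i=\frac{b_i}{10\alpha_i}.
\]
Since $|\alpha_i|\ge1-w_i/10$, we have $\prod_{i\le k}|\alpha_i|\ge4/5$ for all $k\le n'$. Testing $\rho-\sigma$ against $N_1\otimes\cdots\otimes N_k\otimes I$ therefore gives
\[
 \Bigl|\prod_{i\le k}(1+y_i)-1\Bigr|\le2\delta\qquad(k\le n').
\]
Also $|y_i|\le\delta\le1/2000$. All factors and partial products thus lie in the right half-plane, so their principal logarithms add. Using $|\log(1+y)-y|\le|y|^2$ for $|y|\le1/2$, and then \eqref{eq:ab}, we obtain
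\[
 \Bigl|\sum_{i\le n'}zy_i\Bigr|
 \le R\Bigl(4\delta+\sum_{i\le n'}|y_i|^2\Bigr)
 \le4R\delta+\frac1{4R}\le\frac1{50}+\frac1{40}<\frac1{20}.
\]
On the other hand, \eqref{eq:ab} gives $|\alpha_i^{-1}-1|\le\sqrt{2w_i}/5$, and hence
\[
 \Re(zy_i)\ge\frac1{10}\Bigl(w_i-\sqrt{3w_i}\,\frac{\sqrt{2w_i}}5\Bigr)\ge\frac{w_i}{20}.
\]
Summing over $i\le n'$ yields a contradiction.
\end{proof}

\begin{proposition}\label{prop:short}
Given a rational $u\ge\delta>0$ and an integer $r\ge2$, one can compute a rational $r$-term sum $X$ of weight at most $4000u$ such that
\[
 \norm{X-(\rho-\sigma)}_1\le4000u\,2^{-r}.
\]
The time is polynomial in $r$ and the input length.
\end{proposition}

\begin{proof}
If $u>1/2000$, take $X=\rho-\sigma$. Otherwise Lemma~\ref{lem:circle} applies with $R=1/(200u)$. Write $G(z)=\sum_kG_kz^k$. Cauchy's estimate gives $\norm{G_k}_1\le\ee R^{-k}$, and $\rho-\sigma=\sum_{k\ge1}G_k$. Define
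\[
 z_j=\frac R2\ee^{2\pi\ii j/r},\qquad
 \lambda_j=\frac1r\sum_{k=1}^{r-1}z_j^{-k},\qquad
 X=\sum_{j=1}^r\lambda_jG(z_j).
\]
We have $\norm{G(z_j)}_1\le2\ee$ and $\sum_j|\lambda_j|\le5/(2R)$, so the weight is at most $5\ee/R\le3000u$. Summing over the roots of unity gives
\[
 X=\sum_{k=1}^{r-1}\sum_{l\ge0}G_{k+lr}(R/2)^{lr}.
\]
Consequently,
\[
 \norm{X-(\rho-\sigma)}_1
 \le\ee\sum_{k=1}^{r-1}R^{-k}2^{1-r}+\ee\sum_{k\ge r}R^{-k}
 \le\frac{5\ee}R2^{-r}\le3000u\,2^{-r}.
\]
The slack in the constants allows us to round $z_j$ and $\lambda_j$ to polynomially many bits.
\end{proof}

\subsection{Restricting to a Spectral Window}\label{sec:window}

Fix $0<\eta\le1/4$ and an $r$-term sum $X$ of weight at most one. Set
\[
 a=\eta^2/r,\qquad b=1/\eta.
\]
For an integer $\ell\ge2$, let $\chi$ be the indicator of $[\ln a-\frac12,\ln b+\frac12]$ convolved with $\ell$ copies of the uniform density on $[-\frac1{2\ell},\frac1{2\ell}]$. Put $g(s)=s\chi(\ln s)$. Then $0\le g(s)\le s$, with $g(s)=s$ on $[a,b]$ and $g(s)=0$ outside $[a/3,3b]$.

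If $Y=\sum_js_j\ket{u_j}\bra{v_j}$ is a singular value decomposition with all $s_j>0$, define
\[
 g(Y)=\sum_jg(s_j)\ket{u_j}\bra{v_j},\qquad
 Y^{[z]}=\sum_js_j^z\ket{u_j}\bra{v_j}.
\]
These do not depend on the decomposition. Moreover, $g(Y^*)=g(Y)^*$ and $(Y\otimes Y')^{[z]}=Y^{[z]}\otimes Y'^{[z]}$. Let
\begin{equation}\label{eq:J}
 Z_t=\sum_jg(X_j/t),\qquad J=\int_0^\infty\Phi(Z_t)\,dt.
\end{equation}
Note that $\norm{Z_t}\le3rb$ for every $t$.

\begin{lemma}\label{lem:window}
We have $\bigl|J-\frac\pi2\norm X_1\bigr|\le4\eta$.
\end{lemma}

\begin{proof}
Write $X/t=Z_t+Z_t^++Z_t^-$. Here $Z_t^+$ collects what $g$ removes from the singular values $s>bt$ of the terms $X_j$, and $Z_t^-$ collects what it removes from those with $s<at$. The singular values of all the terms sum to at most one, so
\[
 \int_0^\infty\rank Z_t^+\,dt\le\sum_s\frac sb\le\eta,\qquad
 \int_0^\infty\norm{Z_t^-}_2^2\,dt\le r\sum_s\int_{s/a}^\infty\frac{s^2}{t^2}\,dt\le\eta^2.
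\]
Let $J'=\int_0^\infty\Phi(Z_t+Z_t^+)\,dt$ and $J_0=\frac\pi2\norm X_1\le\frac\pi2$. Lemma~\ref{lem:phi} gives $|J-J'|\le\eta$. Together with the triangle inequality in $L_2(dt)$, it also gives $|\sqrt{J'}-\sqrt{J_0}|\le\eta$. Hence $|J'-J_0|\le\eta(2\sqrt{J_0}+\eta)\le3\eta$.
\end{proof}

\subsection{Estimating the Trace Norm of a Short Sum}\label{sec:additive}

The next lemma evaluates monomials in the operators $g(X_j/t)$ with an error that is independent of the dimension. For integers $k\ge2$ and $L\ge1$, put
\[
 \gamma(v)=\ee^{-v/k}g(\ee^v),\qquad \omega_h=\frac{2\pi h}L,\qquad
 c_h=\frac1L\int_{\mathbb R}\gamma(v)\ee^{-\ii\omega_hv}\,dv\quad(h\in\Z).
\]

\begin{lemma}\label{lem:words}
If $\norm{Y_j}_1\le1$ for $j=1,\dots,k$, then $\int_0^\infty\Tr[g(Y_1/t)\cdots g(Y_k/t)]\,dt$ differs from
\begin{equation}\label{eq:words}
 L\sum_{\substack{h_1+\cdots+h_k=0\\|h_j|\le2\ell L}}
 c_{h_1}\cdots c_{h_k}
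 \Tr\Bigl[Y_1^{[1/k+\ii\omega_{h_1}]}\cdots Y_k^{[1/k+\ii\omega_{h_k}]}\Bigr]
\end{equation}
by at most
\begin{equation}\label{eq:worderror}
 \frac{3(3b)^k}a\Bigl((1-\ee^{-L/k})^{-k}-1\Bigr)+Lk(40b\ell)^k2^{-\ell}.
\end{equation}
\end{lemma}

\begin{proof}
With $\zeta=1-1/k-\ii\omega_h$, the definition of $\chi$ gives
\begin{equation}\label{eq:ch}
 Lc_h=\frac{(b\sqrt\ee)^\zeta-(a/\sqrt\ee)^\zeta}{\zeta}
 \left(\frac{\sinh(\zeta/2\ell)}{\zeta/2\ell}\right)^{\ell}.
\end{equation}
The first factor has modulus at most $4b$. The second has modulus at most $\sqrt\ee$, and also at most $(4\ell/|\omega_h|)^\ell$. Thus $|c_h|\le(8b/L)\min\{1,(\ell L/|h|)^\ell\}$, and
\begin{equation}\label{eq:csum}
 \sum_h|c_h|\le40b\ell,\qquad \sum_{|h|>2\ell L}|c_h|\le64b\,2^{-\ell}.
\end{equation}

The $c_h$ are the Fourier coefficients of $\sum_{\nu\in\Z}\gamma(\cdot+\nu L)$. Evaluate this function at $\ln s-v$ and multiply by $s^{1/k}$, for each singular value $s$ of a matrix $Y$. This gives
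\[
 F_v(Y):=\sum_hc_h\ee^{-\ii\omega_hv}Y^{[1/k+\ii\omega_h]}
 =\sum_{\nu\in\Z}\ee^{(v-\nu L)/k}g(\ee^{\nu L-v}Y).
\]
We compute $\int_0^L\Tr[F_v(Y_1)\cdots F_v(Y_k)]\,dv$ from each of the two expressions.

The first gives \eqref{eq:words} without the restriction $|h_j|\le2\ell L$. Every trace there has modulus at most one by H\"older's inequality, since $\norm{Y^{[1/k+\ii\omega]}}_k=\norm Y_1^{1/k}$. By \eqref{eq:csum}, the restriction costs at most the second term of \eqref{eq:worderror}.

The second gives a sum over $\Z^k$. Write each index uniquely as $\nu+l(1,\dots,1)$ with $\min_j\nu_j=0$. Substituting $t=\ee^{v-lL}$ and summing over $l\in\Z$ yields
\[
 \sum_{\nu:\,\min_j\nu_j=0}\ee^{-L(\nu_1+\cdots+\nu_k)/k}
 \int_0^\infty\Tr\bigl[g(\ee^{\nu_1L}Y_1/t)\cdots g(\ee^{\nu_kL}Y_k/t)\bigr]\,dt.
\]
The term $\nu=0$ is the desired integral. In every term, all factors have norm at most $3b$, and some factor equals $g(Y_j/t)$. Since $\int_0^\infty\rank g(Y_j/t)\,dt\le3/a$, each integral converges absolutely and has modulus at most $3(3b)^k/a$. Summing the geometric weights over $\nu\ne0$ gives the first term of \eqref{eq:worderror}.
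\end{proof}

\begin{theorem}\label{thm:additive}
Let $0<\eta\le1/4$. The trace norm of a rational $r$-term sum of weight at most $1/2$ can be computed deterministically to within $7\eta$. The time is $d^{O(d)}$ times a polynomial in the input length, where $d=\lceil3r\eta^{-1}\ln(2/\eta)\rceil$.
\end{theorem}

\begin{proof}
Pass to standard form, at the cost of an error $\eta$. By Lemma~\ref{lem:window}, it suffices to compute $J$ to within $4\eta$. Let $K=3rb$, let $T_d$ be the Chebyshev polynomial, and set
\[
 q(y)=\frac{T_d(1-2y/K^2)}{T_d(1+2/K^2)},\qquad p(y)=\frac{y(1-q(y))}{1+y}.
\]
Since $q(-1)=1$, the function $p$ is a polynomial of degree $d$. It has no constant term, and its coefficients have modulus $2^{O(d)}$. Moreover, $T_d(1+2/K^2)\ge\frac12(1+2/K)^d\ge1/\eta$, so $|q|\le\eta$ on $[0,K^2]$. Therefore
\[
 \Bigl|\int_0^\infty\Tr p(Z_tZ_t^*)\,dt-J\Bigr|\le\eta J\le3\eta.
\]
Expanding $Z_t$ expresses this integral as a combination of $d^{O(d)}$ integrals of the type in Lemma~\ref{lem:words}. The coefficients have modulus $2^{O(d)}$, the lengths satisfy $2\le k\le2d$, and each $Y_j$ is a term of $X$ or its adjoint. We have $r,b\le d$ and $1/a\le d^2$. Taking $\ell=Cd^2$ and $L=Cd^3$ for a large absolute integer $C$ thus makes the combined error from \eqref{eq:worderror} at most $\eta/2$.

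In total, the sums \eqref{eq:words} contain $d^{O(d)}$ traces. Each is a product of $n$ traces of products of $m\times m$ matrices, which are explicit in the standard form. Each local trace has modulus at most one, and the $c_h$ are given by \eqref{eq:ch}. Working with $\poly(d)+O(\log(nm))$ bits keeps the rounding error below $\eta/2$.
\end{proof}

\subsection{Overall Guarantee of the Algorithm}\label{sec:overall}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
If all local pairs agree, then $\delta=0$. Otherwise some entry of some $\Delta_i$ has modulus at least $2^{-2B}$, so $\delta\ge2^{-2B}$.

Suppose that a round starts with $u\ge\delta$, as the first one does. Proposition~\ref{prop:short} and Theorem~\ref{thm:additive} give
\[
 |\widehat\delta-\delta|\le4000u\,2^{-r}+56000u\eta\le\eps u/8.
\]
If $\widehat\delta\le u/4$, then $\delta\le u/2$, so the next round also starts with an upper bound. If $\widehat\delta>u/4$, then $\delta\ge u/8$, so $|\widehat\delta-\delta|\le\eps\delta$. There are $O(B)$ rounds, and each applies Theorem~\ref{thm:additive} with $d=O(\eps^{-1}\log^2(1/\eps))$.
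\end{proof}

\section{Reduction to Normalized Trace Estimation}\label{sec:member}

Only line~\ref{line:add} of Algorithm~\ref{alg} takes time superpolynomial in $1/\eps$. The following theorem therefore reduces (a) to (c) in Theorem~\ref{thm:complete}.

\begin{theorem}\label{thm:oracle}
With an oracle for normalized trace estimation, the estimate of Theorem~\ref{thm:additive} can be computed deterministically in time polynomial in the input length, $r$, and $1/\eta$.
\end{theorem}

We may assume that $X$ is in standard form and has exactly $r$ terms. In this section, $N$ denotes the input length plus $M+1/\eta$, and $\poly$ means $N^{O(1)}$. A register is \emph{short} if it has $O(\log N)$ qubits.

\subsection{Block Encodings with Few Ancillas}

Call an operator $A$ on polynomially many qubits \emph{encodable} if we can construct in polynomial time a circuit $\mathcal U$, with one additional short register, such that $(I\otimes\bra0)\,\mathcal U\,(I\otimes\ket0)=A$. The gates may be any efficiently computable unitaries on $O(\log N)$ qubits. By unitary dilation, every efficiently computable contraction acting on a short register is encodable. We record the standard closure properties, which we will nest only a constant number of times. Their proof is in Appendix~\ref{app}.

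\begin{lemma}\label{lem:block}
\begin{enumerate}
\item[(i)] Encodability is preserved by adjoints, by products of polynomially many factors, and by linear combinations of polynomially many terms whose coefficients have total modulus at most one.
\item[(ii)] Let $A$ be Hermitian and encodable. Let $f:[-1,1]\to\mathbb R$ be efficiently computable, with $|f|\le\poly$ and $|f(x)-f(y)|\le\poly\cdot|x-y|^{1/2}$. For any $\xi\ge1/\poly$, there are a known $\lambda\le\poly$ and an encodable $A'$ with $\norm{\lambda A'-f(A)}\le\xi$.
\item[(iii)] If $A$ is encodable, the oracle yields $\Re\tr A$ to any inverse-polynomial error.
\end{enumerate}
\end{lemma}

\subsection{Compressing the Spectral Window}

The quantity $t\Phi(Z_t)$ is $tm^n$ times a normalized trace, and $tm^n$ may be exponentially large. We therefore move to a space of dimension $\poly/t$.

Index the left and right singular bases of the terms by $\alpha\in[2r]$. That is, for $j\in[r]$ set $U_{r+j,i}=V_{ji}$, $p_{r+j,i}=p_{ji}$, and $h_{r+j,i}=h_{ji}$. For $x\in[m]^n$, let
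\[
 \ket{x;\alpha}=\bigotimes_iU_{\alpha i}\ket{x_i},\qquad p_\alpha(x)=\prod_ip_{\alpha i}(x_i),
\]
and write $p_\alpha(x_{\le i})$ and $p_\alpha(x_{>i})$ for the partial products. Fix a power of two $\theta\le1$ with $\log(1/\theta)\le\poly$. The set $\mathcal S=\{(\alpha,x):p_\alpha(x)\ge\theta\}$ has at most $2r/\theta$ elements. Let $\Gamma$ be the Gram matrix of the vectors $\ket{x;\alpha}$ with $(\alpha,x)\in\mathcal S$. Then $\norm\Gamma\le2r$.

\begin{lemma}\label{lem:compress}
Let $1\le K\le\poly$ be a power of two. There is an injective code $\mathcal S\to\{0,1\}^Q$ with $2^Q\le\poly/\theta$, and a matrix $\widetilde\Gamma$ indexed by $\mathcal S$, such that
\[
 \norm{\widetilde\Gamma}\le2r,\qquad
 \norm{\widetilde\Gamma-\Gamma}_2^2\le\frac{4r^2n}{K\theta},
\]
and $\widetilde\Gamma/(4r^2)$, extended by zero outside the code words, is encodable. The word for $(\alpha,x)$ holds $\alpha$ and $-M\log_2p_\alpha(x)$ in short registers. The words for $(j,x)$ and $(r+j,x)$ differ only in the register holding $\alpha$.
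\end{lemma}

\begin{proof}
\noindent\underline{\textit{Step 1: a stack code.}}
We use an asymmetric numeral system \cite{Duda09}. Let $F=2^\kappa$ be the least power of two with $F\ge2nM$. For given $\alpha,i$ and a symbol $z\in[m]$, put
\[
 f(z)=\lfloor Fp_{\alpha i}(z)\rfloor\ge\Bigl(1-\frac1{2n}\Bigr)Fp_{\alpha i}(z),
 \qquad c(z)=\sum_{z'<z}f(z').
\]
A \emph{stack} is a pair $(h,s)$ of nonnegative integers, and $(0,0)$ is the empty stack. Pushing $z$ with label $(\alpha,i)$ replaces $(h,s)$ by
\[
 \bigl(h+h_{\alpha i}(z),\ F\lfloor s/f(z)\rfloor+c(z)+(s\bmod f(z))\bigr).
\]
Since $\sum_zf(z)\le F$, the new value of $s$ modulo $F$ determines $z$, and the map is injective in $(h,s,z)$. The new value is less than $sF/f(z)+F$. Because $(1-\frac1{2n})^{-n}\le2$, any stack obtained from the empty one by at most $n$ pushes has $s<2nF\,2^{h/M}$. So $s$ fits in $\lambda(h)=\lceil h/M+\log_2(2nF)\rceil$ bits.

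\smallskip\noindent\underline{\textit{Step 2: two stacks in one array.}}
A \emph{configuration} consists of a left stack $(h,s)$, a right stack $(h',s')$, and a symbol $z\in\{0,\dots,m\}$, subject to
\[
 h+h'\le M\log_2(K/\theta),\qquad s<2^{\lambda(h)},\qquad s'<2^{\lambda(h')}.
\]
Store $h,h',z$ in short registers. Store $s$ and $s'$ at the two ends of one array of $\log_2(K/\theta)+O(\log N)$ bits, with the least significant bits outermost and zeros in between.

Let $\mathsf L_{\alpha i}$ act on a configuration with $z\ne0$ by pushing $z$ onto the left stack with label $(\alpha,i)$ and resetting $z$ to zero, provided that the result is a configuration. In all other cases it maps the basis string to the zero vector. Define $\mathsf R_{\alpha i}$ in the same way for the right stack.

We claim that these partial isometries are encodable. Each condition below concerns the short registers, or states that certain array positions determined by them are zero. It is thus a product of polynomially many projectors on $O(\log N)$ qubits. To implement $\mathsf L_{\alpha i}$, test that the input is a configuration, that $z\ne0$, and that the new counters obey their bound. Divide $s$ by $f=f(z)$ in place, starting at its most significant bit and using a short ancilla for the remainder $w$. The step at a bit $e$ is the permutation
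\[
 (w,e)\mapsto\bigl((2w+e)\bmod f,\ \lfloor(2w+e)/f\rfloor\bigr)
\]
of $\{0,\dots,f-1\}\times\{0,1\}$, controlled on $h$ and $z$. Test that the quotient has at most $\lambda(h+h_{\alpha i}(z))-\kappa$ bits, and shift it inward by $\kappa$ places using controlled swaps. Add $c(z)$ to $w$ and swap $w$ into the vacated places, which clears the ancilla. Finally, update $h$ and erase $z$ using the $\kappa$ outermost bits. Lemma~\ref{lem:block}(i) proves the claim.

\smallskip\noindent\underline{\textit{Step 3: changing basis.}}
The \emph{right $\alpha$-code} of $x$ is obtained from two empty stacks by pushing $x_n,\dots,x_1$ on the right, with labels $(\alpha,n),\dots,(\alpha,1)$. The \emph{left $\beta$-code} of $y$ is obtained by pushing $y_1,\dots,y_n$ on the left, with labels $(\beta,1),\dots,(\beta,n)$. The code word of $(\alpha,x)\in\mathcal S$ is $\alpha$ together with the right $\alpha$-code of $x$.

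Let $\mathsf E_L$ and $\mathsf E_R$ project onto an empty left and right stack, respectively. With $U_{\beta i}^*U_{\alpha i}$ acting on the nonzero values of the symbol register, define the encodable operator
\[
 \mathsf T_{\beta\alpha}=\mathsf E_R
 \bigl(\mathsf L_{\beta n}U_{\beta n}^*U_{\alpha n}\mathsf R_{\alpha n}^*\bigr)\cdots
 \bigl(\mathsf L_{\beta1}U_{\beta1}^*U_{\alpha1}\mathsf R_{\alpha1}^*\bigr)\mathsf E_L.
\]
Expand this product over the popped symbols $x_i$ and the pushed symbols $y_i$. The right stack ends empty and the left stack starts empty. Hence the term for $(x,y)$ maps the right $\alpha$-code of $x$ to the left $\beta$-code of $y$. By Step~1, its amplitude is $\langle y;\beta|x;\alpha\rangle$ if
\begin{equation}\label{eq:hybrid}
 p_\beta(y_{\le i})\,p_\alpha(x_{>i})\ge\theta/K\qquad(0\le i\le n),
\end{equation}
and zero otherwise. In particular, $\mathsf T_{\beta\beta}^*$ converts the left $\beta$-code of $y$ into its right $\beta$-code. Let $\mathsf E$ project onto $h'\le M\log_2(1/\theta)$, and set
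\[
 \widetilde\Gamma=\sum_{\alpha,\beta}\ket\beta\bra\alpha\otimes
 \mathsf E\,\mathsf T_{\beta\beta}^*\mathsf T_{\beta\alpha}\mathsf E.
\]
Its blocks are contractions, so $\norm{\widetilde\Gamma}\le2r$. Also $\widetilde\Gamma/(4r^2)$ is encodable. The matrix $\widetilde\Gamma$ equals $\Gamma$ with the entries violating \eqref{eq:hybrid} replaced by zero.

\smallskip\noindent\underline{\textit{Step 4: the deleted entries.}}
Suppose that $p_\alpha(x),p_\beta(y)\ge\theta$ and that \eqref{eq:hybrid} fails at $i$. Then $0<i<n$, and the complementary product satisfies $p_\alpha(x_{\le i})p_\beta(y_{>i})>K\theta$. Unitarity at each site gives
\[
 \sum_{x,y\in[m]^n}|\langle y;\beta|x;\alpha\rangle|^2\,p_\alpha(x_{\le i})p_\beta(y_{>i})\le1.
\]
So the entries deleted for given $\alpha,\beta,i$ have total squared modulus at most $1/(K\theta)$. Summing over $\alpha,\beta,i$ completes the proof.
\end{proof}

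\subsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Take $\ell=2$ in Section~\ref{sec:window}, so that $|g'|\le3$. It suffices to compute the integral $J$ of \eqref{eq:J} to within $\eta$. Write $J=\int\psi(v)\,dv$, where $\psi(v)=t\Phi(Z_t)$ and $t=\ee^v$. The integrand vanishes unless $M^{-n}/(3b)\le t\le3/a$, which is an interval of polynomial length in $v$. At most $3/(at)$ singular values of the terms contribute to $Z_t$. Hence $\psi\le3/a$ and $\norm{dZ_t/dv}_2\le\poly/\sqrt t$. By Lemma~\ref{lem:phi}, $\psi$ has a polynomial Lipschitz constant. A Riemann sum thus reduces the task to estimating $t\Phi(Z_t)$ to inverse-polynomial error for polynomially many $t$.

Fix such a $t$, and let $\theta$ be the largest power of two not exceeding $at/3$. Let $V$ have the columns $\ket{x;\alpha}$ for $(\alpha,x)\in\mathcal S$. Then $Z_t=VDV^*$, where $D$ maps $(r+j,x)$ to $g(p_j(x)/t)$ times $(j,x)$ and annihilates $(j,x)$. The polar decomposition of $V$ gives
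\[
 \Phi(Z_t)=\Phi(\Gamma^{1/2}D\Gamma^{1/2}).
\]
On code words, $D$ is the restriction of an operator of norm at most $3b$ acting on short registers. We use the same letter for that operator.

Let $\widehat\Gamma$ be the Hermitian part of $\widetilde\Gamma$, and put $\widehat Z=|\widehat\Gamma|^{1/2}D|\widehat\Gamma|^{1/2}$. The facts in Section~\ref{sec:prelim} give
\[
 \norm{|\widehat\Gamma|^{1/2}-\Gamma^{1/2}}_2^2
 \le\norm{|\widehat\Gamma|-\Gamma}_1
 \le|\mathcal S|^{1/2}\norm{\widetilde\Gamma-\Gamma}_2
 \le\frac{3r^{3/2}}\theta\sqrt{\frac nK}.
\]
Since $t/\theta\le6/a$, Lemma~\ref{lem:phi} yields
\[
 \Bigl|\sqrt{t\Phi(\widehat Z)}-\sqrt{t\Phi(Z_t)}\Bigr|^2
 =O\bigl(r^{5/2}b^2a^{-1}\sqrt{n/K}\bigr).
\]
Fix a polynomial $K$ that makes this error as small as required. For this $K$, we have $t2^Q\le\poly$.

By Lemma~\ref{lem:block}(i) and (ii), for any $\xi\ge1/\poly$ there are $\lambda\le\poly$ and an encodable $A$ with $\norm{\lambda A-\widehat Z}\le\xi$. Replacing $\widehat Z$ by $\lambda A$ changes $\sqrt{t\Phi}$ by at most $\xi\sqrt{t2^Q}$, which we also make as small as required. Finally,
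\[
 t\Phi(\lambda A)=t2^Q\tr f(A^*A),\qquad f(y)=\frac{\lambda^2|y|}{1+\lambda^2|y|}.
\]
Parts (ii) and (iii) of Lemma~\ref{lem:block} estimate this quantity to any inverse-polynomial error.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

Since $\D\le1$, problem (b) of Theorem~\ref{thm:complete} reduces to (a). The next theorem reduces (c) to (b) and so completes the proof of Theorem~\ref{thm:complete}. The notation of this section is independent of the preceding two.

\begin{theorem}\label{thm:hard}
Normalized trace estimation reduces in deterministic polynomial time to estimating the trace distances of three pairs of rational product states to inverse-polynomial additive error.
\end{theorem}

\subsection{Second Differences of the Trace Norm}

Our operator $\Omega$ will have an exponentially large condition number. We therefore need an estimate that tolerates a few very small eigenvalues. Inverses of compressions are taken on the range of the projector.

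\begin{lemma}\label{lem:kink}
Let $\Omega\succ0$ be a $d\times d$ matrix with at most $k$ eigenvalues below $\mu>0$. Let $A$ be Hermitian, with all nonzero eigenvalues of modulus at least $\Delta>0$, and let $P$ project onto $\ker A$. Put $f(h)=\norm{\Omega^{1/2}(A+hI)\Omega^{1/2}}_1$. For every $h>0$,
\[
 0\le\frac{f(h)+f(-h)-2f(0)}{2h}-\Tr(P\Omega^{-1}P)^{-1}
 \le8k\norm\Omega+\frac{2hd\norm\Omega^2}{\mu\Delta}.
\]
\end{lemma}

\begin{proof}
Let $Y=\Omega^{1/2}A\Omega^{1/2}$ and $S=\operatorname{sign}Y$, with $S=0$ on $\ker Y$. The projector onto $\ker Y$ is
\[
 P_0=\Omega^{-1/2}P(P\Omega^{-1}P)^{-1}P\Omega^{-1/2},
 \qquad\text{so}\qquad \Tr P_0\Omega=\Tr(P\Omega^{-1}P)^{-1}.
\]
Let $Q$ be the spectral projector of $|Y|$ on $[\mu\Delta,\infty)$, and let $Q'=I-P_0-Q$. Raising the small eigenvalues of $\Omega$ to $\mu$ changes $Y$ by a matrix of rank at most $2k$. The resulting matrix has $\rank A=\rank Y$ singular values that are at least $\mu\Delta$. Interlacing gives $\rank Q'\le2k$.

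We have $f(\pm h)=\max_T\Tr T(Y\pm h\Omega)$, where $T$ ranges over Hermitian contractions. The choice $T=S\pm P_0$ gives
\begin{equation}\label{eq:lower}
 f(\pm h)\ge f(0)\pm h\Tr S\Omega+h\Tr P_0\Omega.
\end{equation}
Now take any $T$, and put $x=\norm{(T-S)Q}_2$. A unit eigenvector $v$ of $Y$ whose eigenvalue has sign $s=\pm1$ satisfies $\norm{(T-S)v}^2\le2(1-s\langle v,Tv\rangle)$. Therefore $\Tr TY\le f(0)-\mu\Delta x^2/2$. Next,
\[
 T=S+P_0TP_0+(T-S)(Q+Q')+(Q+Q')(T-S)P_0,
\]
and each of the last two terms has trace norm at most $\sqrt d\,x+4k$. Since $|\Tr P_0TP_0\Omega|\le\Tr P_0\Omega$, the value $\Tr T(Y\pm h\Omega)$ exceeds the right side of \eqref{eq:lower} by at most
\[
 2h\norm\Omega(\sqrt d\,x+4k)-\frac{\mu\Delta x^2}2
 \le8hk\norm\Omega+\frac{2h^2d\norm\Omega^2}{\mu\Delta}.
\]
Add the bounds for the two signs and divide by $2h$.
\end{proof}

\subsection{A Star Hamiltonian with Positive Product Terms}

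\begin{lemma}\label{lem:star}
From a $q$-qubit circuit $U$, one can compute in polynomial time an integer $T\ge q$ and an operator
\[
 H=\sum_{e=1}^EA_e\otimes F_e,\qquad E=2T+2,
\]
on a center of dimension $4(T+2)$ and $q$ leaf qubits. Each $A_e$ acts on the center and satisfies $0\preceq A_e\preceq3I$. Each $F_e$ is a projector on a single leaf $i(e)$. Moreover,
\[
 H\succeq\frac{I}{4E^2},\qquad \tr H^{-1}=\frac{T+3}2+\frac{1+2\Re\tr U}{T+2}.
\]
\end{lemma}

\begin{proof}
Add two work qubits. Perform each gate by swapping its two qubits into the work qubits, applying it there, and swapping back. The new circuit implements $I\otimes U$. A swap consists of three CNOT gates, and a CNOT with its target on a leaf equals $I\otimes\proj++\diag(1,-1)\otimes\proj-$. After padding with identities, the circuit is thus $U_T\cdots U_1$ with $T\ge q$ and
\[
 U_k=V_{k0}\otimes F_{k0}+V_{k1}\otimes F_{k1},
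\]
where $V_{k0},V_{k1}$ are unitaries on the work qubits and $F_{k0},F_{k1}$ are complementary projectors on one leaf.

The center consists of the work qubits and a clock with states $0,\dots,T+1$. For $\psi=\sum_k\ket k\psi_k$, define
\[
 (C\psi)_0=\psi_0,\quad
 (C\psi)_k=\psi_k-U_k\psi_{k-1}\ \ (1\le k\le T),\quad
 (C\psi)_{T+1}=\psi_{T+1}-\psi_T-\psi_0.
\]
Let $H=C^*C$. The first and last block rows of $C$ contribute terms that act on the center alone, and for these we take $F_e=I$ on the first leaf. Row $k$ contributes $\sum_{b=0,1}C_{kb}^*C_{kb}\otimes F_{kb}$, where $C_{kb}=\bra k\otimes I-\bra{k-1}\otimes V_{kb}$. So $H$ has the required form.

The matrix $C^{-1}$ is block lower triangular. All $(T+2)(T+3)/2$ blocks on or below the diagonal are unitary, except the block $(T+1,0)$, which is $I+I\otimes U$. Hence $\norm{C^{-1}}\le2(T+2)\le2E$, and the trace formula follows from $\Tr H^{-1}=\norm{C^{-1}}_2^2$.
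\end{proof}

\subsection{Interactions from a Cyclic Average}

We will give every site a position in $\Z_N$. The positions will be uniformly distributed, so each $A_e$ has to meet its partner $F_e$, and rarely any other, at an unknown offset. The following sets achieve this.

\begin{lemma}\label{lem:address}
Let $\nu=2^\ell\ge E^2$ and $N=\nu^{16}$. In time $\poly(N)$, one can construct sets $S_e,S'_e\subseteq\Z_N$ of size $\sqrt N$, for $e\in[E]$, with two properties. Every residue has a unique representation as an element of $S_e$ plus an element of $S'_e$. For $e\ne e'$, we have $|S_e+S'_{e'}|\le N/\nu$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a Hamming ball of radius $\ell$ covers at most a fraction $\exp(-\ell/2)\le1/E$ of $\{0,1\}^{4\ell}$. Greedy search therefore finds $E$ words at pairwise distance at least $\ell$. Let $I_e\subseteq[8\ell]$ be the support of the $e$-th word followed by its complement. Then $|I_e|=4\ell$, and $|I_{e'}\setminus I_e|\ge\ell$ for $e\ne e'$.

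Write residues modulo $N=4^{8\ell}$ in base four. Let $S_e$ consist of those whose digits vanish outside $I_e$, and let $S'_e$ consist of those whose digits vanish on $I_e$. The first property is immediate. When an element of $S_e$ is added to an element of $S'_{e'}$, both have digit zero at every position in $I_{e'}\setminus I_e$. There the digit of the sum is the incoming carry, which is $0$ or $1$. At most a fraction $2^{-\ell}$ of the residues have this form.
\end{proof}

For $x\in\Z_N$, define positive definite operators on the center and on leaf $i$ by
\[
 W_0(x)=N^{-3}I+\sum_{e:\,x\in S_e}A_e,\qquad
 W_i(x)=I+N\sum_{e:\,i(e)=i,\ -x\in S'_e}F_e.
\]
For $\mathbf x=(x_0,\dots,x_q)\in\Z_N^{q+1}$, put
\[
 W(\mathbf x)=\bigotimes_{i=0}^qW_i(x_i),\qquad
 \overline W(\mathbf x)=\frac1N\sum_{\tau\in\Z_N}W(\mathbf x+\tau\mathbf1).
\]
Call leaf $i$ \emph{active} at $\mathbf x$ if the sum in $W_i(x_i)$ is nonempty. For uniform $\mathbf x$, the leaves are active independently, with probabilities that sum to at most $E/\sqrt N$. Consequently,
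\begin{equation}\label{eq:active}
\begin{gathered}
 \Pr[\text{at least $k$ leaves are active}]\le(E/\sqrt N)^k,\\
 \norm{W(\mathbf x)}\le4E(2NE)^k\quad\text{if at most $k$ leaves are active}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:average}
We have $\overline W(\mathbf x)\succeq H$ for every $\mathbf x$. For uniform $\mathbf x$,
\[
 \mathbb E\tr\overline W(\mathbf x)^{-1}=\tr H^{-1}+O(E^4/\nu).
\]
\end{lemma}

\begin{proof}
Expanding the tensor products writes $\overline W(\mathbf x)$ as a sum of positive semidefinite terms. For each $e$, exactly one $\tau$ has both $x_0+\tau\in S_e$ and $-x_{i(e)}-\tau\in S'_e$. This $\tau$ contributes the term $A_e\otimes F_e$, which proves the first claim.

Call $\mathbf x$ \emph{good} if $x_0-x_{i(e')}\notin S_e+S'_{e'}$ for all $e\ne e'$, and no shift of $\mathbf x$ has three or more active leaves. The probability that $\mathbf x$ is not good is at most $E^2/\nu+E^3/\sqrt N=O(E^2/\nu)$. Such $\mathbf x$ contribute an error $O(E^4/\nu)$, because both normalized traces lie in $[0,4E^2]$.

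If $\mathbf x$ is good, then $A_e$ never occurs together with $F_{e'}$ for $e'\ne e$. Hence
\[
 \overline W(\mathbf x)=H+\frac1{\sqrt N}\sum_eA_e\otimes I
 +N^{-4}\sum_\tau I\otimes\bigotimes_{i=1}^qW_i(x_i+\tau).
\]
Thus $\norm{\overline W(\mathbf x)-H}\le3E/\sqrt N+4E^2/N$. The inverses differ in norm by at most $16E^4$ times this amount, which is $O(E^4/\nu)$.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given $U$ and $\eta$, take $H$ from Lemma~\ref{lem:star}, and note that $q+2\le E$. Let $\nu$ be the least power of two that is at least $C_0E^5/\eta$, for a large absolute constant $C_0$. Let $N=\nu^{16}$. It suffices to estimate $\tr H^{-1}$ to within $O(E^4/\nu)$.

\smallskip\noindent\underline{\textit{Step 1: the product operators.}}
Attach a position register $\C^N$ to the center and to each leaf. Then $W=\sum_{\mathbf x}\proj{\mathbf x}\otimes W(\mathbf x)$ is a product operator on these $q+1$ sites. Let $\mathsf k_i$ act on the $i$-th position register, with eigenvalue $k$ on the $k$-th Fourier vector for $0\le k<N$. Add one more site with basis $\ket0,\dots,\ket q$, and let $\mathbf J$ be its all-ones matrix. With $\xi=1/(NE)$, define
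\[
 \Omega=W^{-1}\otimes(\mathbf J+N^{-3}I)^{-1},\qquad
 \Lambda=\Bigl(\bigotimes_{i=0}^q\exp(\xi\mathsf k_i)\Bigr)\otimes\sum_{j=0}^q\exp(-\xi jN)\proj j.
\]
Both are positive definite product operators, with $\norm\Omega\le N^6$ and $\norm\Lambda\le3$. The nonzero eigenvalues of $A=\Lambda-I$ have modulus at least $\Delta=\xi/2$. The projector onto $\ker A$ is $P=\sum_jP_j\otimes\proj j$, where $P_j$ projects onto $\sum_i\mathsf k_i=jN$.

\smallskip\noindent\underline{\textit{Step 2: the compression.}}
The operator $\Pi=\sum_{j=0}^qP_j$ projects onto the vectors that are invariant under a simultaneous shift of all positions. Let $d_0=\rank\Pi$. Then $W$ has size $Nd_0$, and $\Omega$ has size $d=(q+1)Nd_0$. The isometry $\phi\mapsto\sum_jP_j\phi\otimes\ket j$ maps the range of $\Pi$ onto that of $P$. It identifies $P\Omega^{-1}P$ with
\begin{equation}\label{eq:compression}
 \Pi W\Pi+N^{-3}\sum_jP_jWP_j.
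\end{equation}
In the basis of normalized orbit sums $N^{-1/2}\sum_\tau\ket{\mathbf x+\tau\mathbf1}$, the first term is the direct sum of the operators $\overline W(\mathbf x)$ over all orbits. In particular, it is at least $I/(4E^2)$.

To treat the second term, split $W$ according to whether at most two leaves are active. By \eqref{eq:active}, that term is a positive semidefinite operator of norm at most $16E^3/N$ plus one of rank at most
\[
 (q+1)Nd_0(E/\sqrt N)^3\le E^4d_0/\sqrt N.
\]
Adding these two operators lowers the normalized trace of the inverse by at most $256E^7/N$ and $4E^6/\sqrt N$, respectively. Both amounts are $O(1/\nu)$. From \eqref{eq:compression} and Lemma~\ref{lem:average}, we conclude that
\begin{equation}\label{eq:signal}
 d_0^{-1}\Tr(P\Omega^{-1}P)^{-1}=\tr H^{-1}+O(E^4/\nu).
\end{equation}

\smallskip\noindent\underline{\textit{Step 3: the second difference.}}
Let $1/\mu=4E^2(2NE)^{15}$. By \eqref{eq:active}, at most $k=E^{16}N^{-8}d$ eigenvalues of $\Omega$ are below $\mu$. Apply Lemma~\ref{lem:kink} with $h=N^{-30}$. Since $d\le ENd_0$, its error bound divided by $d_0$ is at most
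\[
 8E^{17}/N+O(hE^{19}N^{29})=O(1/\nu).
\]
Together with \eqref{eq:signal}, this gives
\begin{equation}\label{eq:final}
 \frac{f(h)+f(-h)-2f(0)}{2hd_0}=\tr H^{-1}+O(E^4/\nu).
\end{equation}

\smallskip\noindent\underline{\textit{Step 4: normalization.}}
For $s\in\{0,h,-h\}$, we have $f(s)=\norm{R-R'}_1$, where $R=\Omega^{1/2}\Lambda\Omega^{1/2}$ and $R'=(1-s)\Omega$. These are positive product operators of trace at most $Z=3N^6d$. Put $\alpha=\Tr R/Z$ and $\beta=\Tr R'/Z$, and define the product states
\[
 \rho=\frac R{\Tr R}\otimes\diag(\alpha,1-\alpha,0),\qquad
 \sigma=\frac{R'}{\Tr R'}\otimes\diag(\beta,0,1-\beta).
\]
Then
\[
 2\D(\rho,\sigma)=f(s)/Z+2-\alpha-\beta.
\]
Estimates of the three distances, and of $\alpha$ and $\beta$, to within $O(N^{-38})$ determine the left side of \eqref{eq:final} to within $O(E/N)$.

The states have $q+3$ sites of dimension at most $4(T+2)N$, which we pad with zeros to a common dimension. Their local factors can be computed to polynomially many bits in polynomial time. Replace each factor by a rational density matrix within $N^{-38}/(q+3)$ of it in trace norm. By telescoping, each trace distance changes by at most $N^{-38}$. Since $N$ is polynomial in the size of $U$ and in $1/\eta$, the reduction is complete.
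\end{proof}

\section{Conclusion}\label{sec:conclusion}

The trace distance between product states can be approximated to any fixed relative error in deterministic polynomial time. At inverse-polynomial error, whether relative or additive, the problem is complete for the one-clean-qubit model. Our reduction needs a growing local dimension. For qubits, Theorem~\ref{thm:scheme} and the quantum scheme still apply, but we do not know whether a fully polynomial classical scheme exists.

\appendix
\section{Missing Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:phi}}

The integral formula follows from $\int_0^\infty s^2/(s^2+t^2)\,dt=\pi s/2$. The function $s^2/(1+s^2)$ is increasing on $[0,\infty)$ with values in $[0,1]$, so interlacing gives the rank bound. Finally, $\sqrt{\Phi(Z)}$ is the Euclidean norm of the vector obtained by applying the $1$-Lipschitz function $s/\sqrt{1+s^2}$ to the singular values. The last bound follows from Mirsky's inequality. \qed

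\subsection{Proof of Lemma~\ref{lem:standard}}

Discard the zero terms. In each remaining term, the local trace norms have geometric mean at most $2^{-1/n}$. Rescale the factors by rationals with product one so that each has trace norm at most $2^{-1/(2n)}\le1-1/(4n)$. Let $M$ be the least power of two that is at least $Crnm/\eta$, for a large constant $C$.

Compute a singular value decomposition of each factor with backward error at most $1/M$ in operator norm. This is a standard polynomial-time computation. The unitary factors can be made exactly rational by writing them as products of plane rotations and phases, and rounding each of these to a rational point of the unit circle. Round each singular value up to the nearest number of the form $2^{-h/M}$ that is at least $1/M$.

Each factor moves by $O(m/M)$ in trace norm, so its trace norm remains at most one. By telescoping, each term moves by $O(nm/M)\le\eta/r$. The sum thus moves by at most $\eta$, and its weight is at most $1/2+\eta\le1$. \qed

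\subsection{Proof of Lemma~\ref{lem:block}}

(i) For the adjoint, invert the circuit. For a product, let the factors share their ancillas, and after each factor increment a short counter if the ancillas are nonzero \cite{LW18}. Give the counter more values than there are factors. The block in which the counter and the ancillas start and end at zero is then the product. For a linear combination, prepare the square roots of the moduli of the coefficients in a short register, padding with the zero operator if necessary. Apply the selected circuit with the corresponding phase, and undo the preparation \cite{GSLW19}.

(ii) Let $\Pi_0$ project onto the zero state of the ancillas. Applying $\mathcal U$ and $\mathcal U^*$ alternately, $k$ times in total and separated by the reflection $2\Pi_0-I$, encodes $T_k(A)$ \cite{GSLW19}. The $k$-th Fej\'er mean of $f(\cos\vartheta)$ has uniform error at most $\poly/\sqrt k$. It is a combination of $T_0,\dots,T_k$ with coefficients of modulus at most $2\sup|f|$, and Riemann sums approximate these coefficients to any inverse-polynomial error. Take $k$ polynomially large and apply (i).

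(iii) We have $\Tr A=\frac12\Tr\mathcal U+\frac12\Tr[\mathcal U(2\Pi_0-I)]$, and the ancillas change the normalization by a polynomial factor. A gate on $O(\log N)$ qubits decomposes into polynomially many two-qubit gates without ancillas \cite{Barenco95}. Round these to rational unitaries as in the preceding proof, and call the oracle twice. \qed

\end{document}
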